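\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{\bfseries The number of maximal cartesian closed categories of stably compact dcpos and locally compact sober dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
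In this paper, we study cartesian closed categories of dcpos that need not be continuous. Jung proved that there is a largest cartesian closed category of pointed countably based domains. Jia, Jung and Li extended the first step of his classification to pointed locally compact sober dcpos: a cartesian closed category of such dcpos consists of stably compact dcpos or consists of L-dcpos. This leaves the problem of finding the maximal categories. We construct $2^{\cc}$ cartesian closed categories of pointed countably based stably compact dcpos, no two of which lie in a cartesian closed category of core-compact dcpos. Consequently, the pointed countably based stably compact dcpos have exactly $2^{\cc}$ maximal cartesian closed full subcategories. The same holds for the pointed countably based locally compact sober dcpos.
\end{abstract}

\section{Introduction}

The classification of cartesian closed categories is a central part of domain theory. Smyth found the largest such category of pointed countably based algebraic domains (\cite{smyth}). Jung proved that the pointed continuous domains have exactly two maximal cartesian closed full subcategories, the FS-domains and the L-domains. In the countably based case the FS-domains form the largest one (\cite{jung90,aj}). Passing to quasicontinuous domains produces no further categories, by a theorem of Jia, Jung, Kou, Li and Zhao (\cite{jjklz}).

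Jia, Jung and Li went on to locally compact sober dcpos (\cite{jjl}). They proved that a dcpo with a core-compact function space is meet-continuous. They then showed that a cartesian closed category of pointed locally compact sober dcpos consists of stably compact dcpos or consists of L-dcpos. For domains, this dichotomy is the first step of Jung's proof. The second step finds a largest category on each side. It has to be done afresh once continuity is dropped.

\medskip
\noindent{\bf Does Jung's classification extend to locally compact sober dcpos? In particular, how many maximal cartesian closed categories of stably compact dcpos are there?}
\medskip

We answer the first question negatively. In the countably based case the number in the second question is $2^{\cc}$, where $\cc=2^{\aleph_0}$. This is the largest value that counting allows (Theorem~\ref{thm:main}). Without a countability assumption, at least $2^{\cc}$ cartesian closed categories are needed to contain all the others. The maximal categories are obtained from Zorn's lemma, and we do not describe their objects.

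Our starting point is He's proof that locally compact meet-continuous dcpos are sober (\cite{he}). He replaces the way-below relation by common lower bounds of bounded arity: for each $r$, any $r$ points close enough to $x$ have a lower bound in a prescribed neighbourhood of $x$. In a domain, one neighbourhood serves all $r$. In general it has to shrink as $r$ grows, and we use the arities at which it shrinks to tell categories apart. For each infinite $S\subseteq\N_+$ we construct a compact semilattice $X_S$ and an FS-domain $Y_S$. If $S\cap S'$ is finite, then $X_{S'}$ and $Y_S$ lie in a common cartesian closed category of stably compact dcpos. On the other hand, He's lemma on common lower bounds shows that $[[X_S\to Y_S]\to Y_S]$ is not meet-continuous. An almost disjoint family of sets $S$ then gives the theorem.

The semilattice $X_S$ is a variant of Lawson's compact semilattice without small semilattices (\cite{lawson70}). The approximate identity of $Y_S$ imitates the enlargement of formal balls. We need $Y_S$ to admit no good approximations with finite range. The first FS-domain of this kind was found by Chen, Kou and Lyu (\cite{ckl}), and Abbadini gave another (\cite{abbadini}). Shen, Ho, Xi and Zhao (\cite{shxz}) and He, Li, Zhou and Zhou (\cite{hlzz}) obtained function spaces from FS-domains into auxiliary algebraic domains that fail continuity and meet-continuity. Our problem requires both the source and the target to generate cartesian closed categories, at scales that we can prescribe. We therefore use a new construction on labelled trees. The passage from one level to the next in Lemma~\ref{lem:rigid} is modelled on Enflo's argument against the approximation property (\cite{enflo}).

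\section{Preliminaries}

We follow \cite{ghk,gl} and write $\N_+=\{1,2,\ldots\}$. Topological properties of a dcpo refer to its Scott topology, and \emph{countably based} means second countable. A dcpo is \emph{pointed} if it has a least element. The dcpo of Scott-continuous maps from $P$ to $Q$ is $[P\to Q]$. Retracts of dcpos are taken with respect to Scott-continuous maps.

A space is \emph{stably compact} if it is compact, locally compact and sober, and the intersection of two compact saturated sets is compact. A dcpo is \emph{meet-continuous} if $x\le\bigvee D$, with $D$ directed, implies that $x$ lies in the Scott closure of $\dn x\cap\dn D$.

A Scott-continuous map $f:P\to P$ is \emph{finitely separated} if there is a finite $M\subseteq P$ such that for each $x$ some $z\in M$ satisfies $f(x)\le z\le x$. An \emph{FS-domain} is a pointed dcpo whose identity is a directed supremum of finitely separated maps. If a sequence of maps suffices, then the union of the sets $M$ is a countable basis.

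By a \emph{category} we mean a full subcategory of the category of dcpos and Scott-continuous maps that is closed under isomorphism. We use the following known facts.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item A category is cartesian closed if and only if it contains the one-point dcpo and is closed under $P\times Q$ and $[P\to Q]$ \textup{(\cite[Lemma 1.21]{jung89})}.
\item The countably based FS-domains are stably compact and form a cartesian closed category \textup{(\cite{jung90,aj})}.
\item The open upper sets of a compact pospace form a stably compact topology. Finite products and retracts of stably compact spaces are stably compact \textup{(\cite[Chapter 9]{gl})}.
\item If $P$ is core-compact, then the Scott topology of $P\times Q$ is the product topology \textup{(\cite[Theorem II-4.13]{ghk})}.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{jjl}]\label{lem:jjl}
If $P$ is a dcpo and $[P\to P]$ is core-compact, then $P$ is meet-continuous.
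\end{lemma}

\begin{lemma}[{\cite[Lemma 5.2]{he}}]\label{lem:he}
Let $P$ be a meet-continuous dcpo, $W\subseteq P$ Scott open and $r\ge1$. The $r$-tuples that have a common lower bound in $W$ form a Scott open subset of $P^r$.
\end{lemma}

Let $E(x)=2^x$ and let $E^p$ be its $p$th iterate. Define two sequences by
\[
\kappa_0=100,\qquad \beta_j=E^{\kappa_{j-1}}(\kappa_{j-1}),\qquad \kappa_j=E^{\beta_j}(\beta_j)\qquad(j\ge1).
\]
For fixed $p$ and $\eps>0$, all sufficiently large $j$ satisfy
\begin{equation}\label{eq:scales}
E^p(\kappa_{j-1})\le\beta_j\quad\text{and}\quad E^p(\beta_j)\le\kappa_j^{\eps}.
\end{equation}

\section{A class of compact semilattices with controlled meets}

A \emph{metric semilattice} is a compact metric space $(T,d)$ with a semilattice operation $\wedge$ and a greatest element $1$ such that $d(x\wedge z,y\wedge z)\le d(x,y)$. Then
\begin{equation}\label{eq:sum}
d(x_1\wedge\cdots\wedge x_k,\ y_1\wedge\cdots\wedge y_k)\le\sum_{i\le k}d(x_i,y_i).
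\end{equation}
So $T$ is a compact pospace. Directed sets converge to their suprema and filtered sets to their infima (\cite[Section VI-1]{ghk}), and $T$ is a complete lattice. The words open, closed and compact in $T$ refer to the metric. The next lemma is a case of a theorem of Lawson (\cite{lawson73}).

\begin{lemma}\label{lem:lawson}
The Scott closed subsets of a metric semilattice $T$ are its closed lower sets. Its Scott topology is stably compact and countably based.
\end{lemma}

\begin{proof}
Closed lower sets are Scott closed, since directed sets converge to their suprema. Let $A$ be Scott closed, and let $x_n\in A$ satisfy $d(x_n,x)\le2^{-n}$. Put $y_n=\bigwedge_{k\ge n}x_k\in A$. By \eqref{eq:sum}, $d(y_n,x)\le2^{1-n}$. The sequence $(y_n)$ increases, so $x=\bigvee y_n\in A$.

Stable compactness follows from Lemma~\ref{lem:facts}(3). If $B$ is open, then so is $\up B=\bigcup_{b\in B}\{y:b\wedge y\in B\}$. Letting $B$ run through a countable base gives a countable base of the Scott topology.
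\end{proof}

\begin{definition}
A finite partition of a metric semilattice $T$ is \emph{$j$-fine} if
\[
d(x_1\wedge\cdots\wedge x_k,\ y_1\wedge\cdots\wedge y_k)\le1/\beta_j
\]
whenever $k\le\kappa_j^2$ and, for each $i$, the points $x_i,y_i$ lie in the same part. Let $S\subseteq\N_+$. We call $T$ \emph{tame on $S$} if there is $p$ such that, for all sufficiently large $j\in S$, some $j$-fine partition has at most $E^p(\beta_j)$ parts.
\end{definition}

Give $T\times T'$ the maximum metric. Give $(\mathcal P(\N_+),\cap)$ the metric $d(A,B)=2^{-\min(A\triangle B)}$. Let $\Sub(T)$ be the set of closed subsemilattices of $T$ containing $1$, with the Hausdorff metric and the operation
\[
R\wedge R'=\{x\wedge x':x\in R,\ x'\in R'\}.
\]
It is closed in the hyperspace of $T$ and is a metric semilattice. Its order is reverse inclusion, and its directed suprema are intersections.

\begin{lemma}\label{lem:tame}
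The semilattice $\mathcal P(\N_+)$ is tame on every $S$. If $T$ and $T'$ are tame on $S$, then so are $T\times T'$ and $\Sub(T)$.
\end{lemma}

\begin{proof}
In $\mathcal P(\N_+)$, classify sets by their traces on $[1,\log_2\beta_j]$. In $T\times T'$, take the product of two $j$-fine partitions. Given a $j$-fine partition of $T$ with $n$ parts, classify the members of $\Sub(T)$ by the parts that they meet. There are at most $2^n$ classes. Suppose that $R_i$ and $R_i'$ are in the same class for $i\le k\le\kappa_j^2$. A point of $R_1\wedge\cdots\wedge R_k$ has the form $x_1\wedge\cdots\wedge x_k$ with $x_i\in R_i$. Choose $y_i\in R_i'$ in the part of $x_i$. Then $y_1\wedge\cdots\wedge y_k$ is within $1/\beta_j$ of that point. By symmetry, the partition of $\Sub(T)$ is $j$-fine.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $T,T'$ be metric semilattices and $D$ a countably based domain. Then $[T\to T']$ is a retract of $\Sub(T\times T')$, and $[D\to T]$ is a retract of $[\mathcal P(\N_+)\to T]$.
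\end{lemma}

\begin{proof}
For $f\in[T\to T']$, put $e(f)=\{(x,y):f(x)\le y\}$. This is a subsemilattice containing $(1,1)$. If $f(x)\not\le y$, choose disjoint open sets $U\ni f(x)$ and $W\ni y$ with $U$ upper and $W$ lower. By Lemma~\ref{lem:lawson}, $f^{-1}(U)\times W$ is open, and it misses $e(f)$. Thus $e(f)\in\Sub(T\times T')$. The map $e$ preserves directed suprema.

For $R\in\Sub(T\times T')$ and $x\in T$, the set $\{y:(x',y)\in R\text{ for some }x'\ge x\}$ is a nonempty closed subsemilattice. Let $r(R)(x)$ be its least element. Then
\[
r(R)(x)\le y\iff R\cap(\up x\times\dn y)\ne\varnothing.
\]
A filtered family of nonempty compact sets of this form has nonempty intersection. Hence $r(R)(x)$ is Scott-continuous in $(R,x)$. Clearly $r(e(f))=f$.

Let $(b_n)$ be a basis of $D$ and put $i(x)=\{n:b_n\ll x\}$. For $f\in[D\to T]$, put $\hat f(A)=\bigvee_{n\in A}f(b_n)$. The maps $f\mapsto\hat f$ and $g\mapsto g\circ i$ are Scott-continuous, and $\hat f\circ i=f$.
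\end{proof}

Fix sets $I_j$ with $|I_j|=E^3(\kappa_j)$. For $B\subseteq I_j$, put
\[
\sigma_j(B)=\min\Bigl\{1,\ \frac{\log\max\{1,|B|\}}{\log\kappa_j}\Bigr\}.
\]
For an infinite $S\subseteq\N_+$, define
\[
X_S=\Bigl\{(t,B)\in[0,1]\times\prod_{j\in S}\mathcal P(I_j):\ \sigma_j(B_j)\le t\text{ for all }j\in S\Bigr\}.
\]
Let $(t,B)\le(t',B')$ mean that $t\ge t'$ and $B_j\supseteq B_j'$ for all $j$.

\begin{proposition}\label{prop:X}
The poset $X_S$ is a metric semilattice, for a metric that induces the product topology. It is tame on every $S'$ for which $S\cap S'$ is finite.
\end{proposition}

\begin{proof}
The set $X_S$ is closed in the product, and its greatest element is $1=(0,(\varnothing)_j)$. The meet of $(t^1,B^1),\ldots,(t^k,B^k)$ is $(t,B)$, where $B_i=\bigcup_lB_i^l$ and $t=\max\{t^1,\ldots,t^k,\sup_i\sigma_i(B_i)\}$. We have
\begin{equation}\label{eq:tail}
\sigma_i(B_i)\le\max_l t^l+\frac{\log k}{\log\kappa_i}.
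\end{equation}
So $t$ is a uniform limit of continuous functions, and $\wedge$ is continuous. Let $d_0((t,B),(t',B'))$ be the maximum of $|t-t'|$ and the numbers $1/\kappa_i$ with $B_i\ne B_i'$. Put $d(x,y)=\sup_zd_0(x\wedge z,y\wedge z)$. By compactness, $d$ is equivalent to $d_0$. It makes $X_S$ a metric semilattice.

Let $j\notin S$ be large. Divide $[0,1]$ into $2\beta_j$ equal intervals. Classify $(t,B)$ by the interval containing $t$ and by the sets $B_i$ with $i<j$. By \eqref{eq:scales}, there are at most $E(\beta_j)$ parts. Let $k\le\kappa_j^2$, let $x_l,y_l$ lie in the same part for each $l\le k$, and let $z\in X_S$. Compare $x_1\wedge\cdots\wedge x_k\wedge z$ with $y_1\wedge\cdots\wedge y_k\wedge z$. They have the same sets $B_i$ for $i<j$, and the indices $i>j$ contribute at most $1/\kappa_{j+1}$ to $d_0$.

If we omit the terms $\sigma_i(B_i)$ with $i>j$, their first coordinates differ by at most $1/(2\beta_j)$. By \eqref{eq:tail}, restoring these terms raises each first coordinate by at most $\log(\kappa_j^2+1)/\log\kappa_{j+1}\le1/(2\beta_j)$. Hence the partition is $j$-fine.
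\end{proof}

\section{An FS-domain compatible with the tame semilattices}

We first describe the labelled trees. A \emph{node} is a finite binary word $v$. Its \emph{depth} is its length $|v|$, and its \emph{children} are $v0$ and $v1$. Its \emph{neighbours} are its children and its parent.

Fix sets $\mathsf P_n$ and $\mathsf V_n$ with $|\mathsf P_n|=2^{5n}$ and $|\mathsf V_n|=2^{4n}$. The \emph{labels} of depth $n$ are the members of $F_n=\mathsf P_n\times\mathsf V_n\times\mathsf V_n$. The first coordinate of a label is its \emph{position}. Given maps $R_n:\mathsf P_n\times F_{n+1}\to\mathsf V_n$, define, for $a=(s,y_0,y_1)\in F_n$, $b\in F_{n+1}$ and $i\in\{0,1\}$,
\[
a\sim_ib\iff y_i=R_n(s,b).
\]
A \emph{panel} of depth $n\ge1$ is specified by $s\in\mathsf P_{n-1}$, $y\in\mathsf V_{n-1}$ and $b_0,b_1\in F_{n+1}$. Its set of elements is
\[
P(s,y,b_0,b_1)=\{a\in F_n:R_{n-1}(s,a)=y,\ a\sim_0b_0,\ a\sim_1b_1\}.
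\]
For $B\subseteq F_{n+1}$, let $\|B\|$ be the maximum of
\[
\bigl|\{a\in P(s,y,b_0,b_1):a\sim_ib\text{ for some }b\in B\setminus\{b_i\}\}\bigr|
\]
over all panels of depth $n$ and both values of $i$. The function $\|\cdot\|$ is monotone and subadditive. By choosing one $b$ for each of $\lfloor L\rfloor+1$ labels $a$, we see that for $L\ge0$,
\begin{equation}\label{eq:helly}
\|B\|>L\ \Longrightarrow\ \|B'\|>L\text{ for some }B'\subseteq B\text{ with }|B'|\le L+1.
\end{equation}

\begin{lemma}\label{lem:design}
The maps $R_n$ and a number $n_0\ge1$ can be chosen so that, for all $n\ge n_0$, each panel of depth $n$ has at least $2^{n+3}$ elements and each panel $W$ of depth $n+1$ satisfies $\|W\|\le40$.
\end{lemma}

\begin{proof}
Choose all values $R_n(s,b)$ independently and uniformly. There are $2^{35n+17}$ panels of depth $n$. Let $P$ be one of them, with parameters $b_0,b_1$. Given $R_n$, the labels
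\[
a(s)=(s,R_n(s,b_0),R_n(s,b_1))\qquad(s\in\mathsf P_n)
\]
are distinct. They belong to $P$ independently, with probability $2^{-4(n-1)}$ each. So $|P|$ is binomial with mean $2^{n+4}$. For distinct $b,b'\in F_{n+1}$, the number of $s$ with $R_n(s,b)=R_n(s,b')$ is binomial with mean $2^n$. We apply Chernoff's bound and the Borel--Cantelli lemma. Almost surely, for all large $n$, every panel of depth $n$ has between $2^{n+3}$ and $2^{n+5}$ elements, and all these numbers of agreements are at most $2^{n+1}$.

Consider a triple $(P,i,W)$, where $P$ has depth $n$ and $W$ has depth $n+1$. Put
\[
Z=\{s\in\mathsf P_n:R_n(s,b)=R_n(s,b_i)\text{ for some }b\in W\setminus\{b_i\}\}.
\]
Almost surely, $|Z|\le2^{n+6}2^{n+1}$ for all such triples once $n$ is large. The set $Z$ and the labels $a(s)$ depend only on $R_n$ and $R_{n+1}$. Hence the probability that $|Z|\le2^{2n+7}$ and that $a(s)\in P$ for at least $40$ points $s\in Z$ is at most
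\[
\bigl(2^{2n+7}2^{-4(n-1)}\bigr)^{40}=2^{440-80n}.
\]
There are $2^{70n+70}$ triples. The Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix such maps. A \emph{labelling} $\omega$ assigns $\omega_v\in F_{|v|}$ to each node $v$, so that $\omega_v\sim_i\omega_{vi}$ for $i=0,1$. A label is determined by its position and the labels of its children, and the position is arbitrary. Hence the compact space $\Omega$ of labellings is nonempty. For $|v|\ge1$, the labels that can replace $\omega_v$, with the rest of $\omega$ unchanged, form a panel $P_v(\omega)$. It contains $\omega_v$ and depends only on the labels of the neighbours of $v$. For $G\subseteq\Omega$, write $G_v=\{\omega_v:\omega\in G\}$.

Now fix an infinite $S\subseteq\N_+$. For $n\ge\kappa_{\min S}$, let $j(n)$ be the largest $j\in S$ with $\kappa_j\le n$, and put
\[
\rho_n=1/j(n),\qquad K_n=\kappa_{j(n)}.
\]
Then $\rho_n$ decreases to $0$ and $1/\rho_n\le K_n\le n$. Choose $m\ge\max\{n_0,\kappa_{\min S}\}$ such that $\rho_{m+1}\le1/4$ and
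\begin{equation}\label{eq:m}
\sum_{n\ge m}\eps_n<\frac12,\qquad\text{where }\ \eps_n=\frac{8(n+1)}{n^3}+\frac{8(n+1)^3}{2^n}.
\end{equation}
The \emph{head} of a labelling is its restriction to the nodes of depth at most $m$. Let $\mathsf H$ be the finite set of heads, and let $\Omega_\eta$ be the set of labellings with head $\eta$. For distinct $\omega,\omega'\in\Omega_\eta$, put $\varrho(\omega,\omega')=\rho_n$, where $n$ is the least depth at which they differ. This is a compatible ultrametric on $\Omega_\eta$ of diameter at most $1/4$.

\begin{definition}
The set $Y_S$ consists of an element $\bot$ and the pairs $y=(t_y,h_y)$, with $t_y\in[0,1)$ and $h_y:\Omega\to[-\infty,1)$, that satisfy the following conditions.
\begin{enumerate}
\item[(Y1)] There is $H(y)\subseteq\mathsf H$ such that $h_y=-\infty$ on $\Omega_\eta$ for $\eta\notin H(y)$. For $\eta\in H(y)$, the restriction of $h_y$ to $\Omega_\eta$ is real valued and $1$-Lipschitz, and its maximum $M_\eta(y)$ lies in $[0,t_y]$.
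\item[(Y2)] For each node $w$ of depth $n>m$, we have $\|N_n(y)_w\|\le40K_n^{t_y}$, where
\[
N_n(y)=\bigcup_{\eta\in H(y)}\{\omega\in\Omega_\eta:h_y(\omega)>M_\eta(y)-(1-t_y)\rho_n\}.
\]
\end{enumerate}
Put $t_\bot=1$ and $h_\bot\equiv1$. Order $Y_S$ by $y\le y'$ if and only if $t_y\ge t_{y'}$ and $h_y\ge h_{y'}$.
\end{definition}

The least element is $\bot$ and the greatest is $\top=(0,-\infty)$. For $\eps>0$, put $\delta_\eps(y)=(t_y+\eps,h_y+\eps)$ if $t_y+\eps<1$, and $\delta_\eps(y)=\bot$ otherwise. This lies in $Y_S$, since the sets $N_n$ only shrink. Put $c=2+2|\mathsf H|$ and
\[
\val(\bot)=c,\qquad \val(y)=t_y+\sum_{\eta\in H(y)}(1+M_\eta(y))<c-1\quad(y\ne\bot).
\]
A \emph{gauge} is an order-reversing map $Y_S\to[-\infty,\infty]$ that takes directed suprema to infima.

\begin{lemma}\label{lem:dcpo}
The poset $Y_S$ is a dcpo. The maps $y\mapsto t_y$, $y\mapsto h_y(\omega)$ and $\val$ are gauges. For each $\eps>0$, there is a finite partition of $Y_S$ such that $\delta_\eps(y)\le y'$ whenever $y,y'$ lie in the same part.
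\end{lemma}

\begin{proof}
Let $(y_i)$ be directed. We may assume that no $y_i$ is $\bot$ and, passing to a cofinal family, that $H(y_i)$ is a constant set $H$. Let $y=(\inf t_{y_i},\inf h_{y_i})$. On $\Omega_\eta$ with $\eta\in H$, the functions $h_{y_i}$ are $1$-Lipschitz with values in $[-1/4,1]$. They converge uniformly by Dini's theorem. So $M_\eta(y_i)\to M_\eta(y)$ and (Y1) holds. The inequality defining $N_n$ is strict, so each finite subset of $N_n(y)$ lies in $N_n(y_i)$ for all large $i$. Since $F_n$ is finite, (Y2) follows. Thus $y=\bigvee y_i$, and the three maps are gauges.

By the Arzel\`a--Ascoli theorem, the elements with a given set $H(y)$ split into finitely many parts on which $t_y$ and $h_y$ vary uniformly by at most $\eps$. Add the part $\{\bot\}$.
\end{proof}

Let $T$ be a metric semilattice and put $q(x,x')=d(x,x\wedge x')$. This function is continuous, and it does not increase when $x$ moves down. Moreover,
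\begin{equation}\label{eq:q}
q(x,x)=0,\qquad |q(x,x')-q(x,x'')|\le d(x',x''),\qquad q\Bigl(x,\bigwedge_{i\le k}x_i\Bigr)\le\sum_{i\le k}q(x,x_i).
\end{equation}
Let $\varphi\in[T\to Y_S]$. For each gauge $u$, the function $u\circ\varphi$ is upper semicontinuous by Lemma~\ref{lem:lawson}. For a nonempty closed $C\subseteq T$, put
\[
t^\circ=\max_{x'\in C}t_{\varphi(x')},\qquad h^\circ(\omega)=\max_{x'\in C}h_{\varphi(x')}(\omega).
\]
Define $\varphi_\eps[C]=(t^\circ+\eps,h^\circ+\eps)$ if $t^\circ+\eps<1$, and $\varphi_\eps[C]=\bot$ otherwise. In the first case (Y1) holds, but (Y2) may fail. The next lemma chooses $C$ so that it holds.

\begin{lemma}\label{lem:Delta}
Let $T$ be tame on $S$, let $0<\eps<1$ and let $r>0$. There are $r'\in(0,r)$ and closed sets $C(\varphi,x)\subseteq T$ such that
\[
\{x':q(x,x')\le r'\}\subseteq C(\varphi,x)\subseteq\{x':q(x,x')\le r\}
\]
and such that $(\Delta\varphi)(x)=\varphi_\eps[C(\varphi,x)]$ defines a Scott-continuous self-map $\Delta$ of $[T\to Y_S]$.
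\end{lemma}

\begin{proof}
By tameness and \eqref{eq:scales}, choose $j_0\ge2$ with the following two properties. Each $j\in S$ with $j\ge j_0$ admits a $j$-fine partition with at most $\kappa_j^{\eps/2}$ parts. Each $j\ge j_0$ satisfies $2j\kappa_{j-1}^{4cj/\eps}\le\eps r\beta_j$. Put
\[
b=\kappa_{j_0-1}^2,\qquad \gamma_0=\frac{\eps}{2j_0},\qquad r'=rb^{-c/\gamma_0},\qquad \psi(s)=\gamma_0\log_b\max\{1,s/r'\}.
\]
Then $\psi$ vanishes on $[0,r']$, $\psi(r)=c$ and $\psi(bs)\le\psi(s)+\gamma_0$. Also $\psi$ is $(1/r')$-Lipschitz, and $1/(r'\beta_j)\le\eps/(2j)$ for $j\ge j_0$. Define
\[
C(\varphi,x)=\{x'\in T:\psi(q(x,x'))\le\val(\varphi(x'))\}.
\]
This set is closed and satisfies the two inclusions.

We verify (Y2). Write $C=C(\varphi,x)$, assume $t^\circ+\eps<1$, and put $y=\varphi_\eps[C]$. Let $M^\circ_\eta$ be the maximum of $h^\circ$ on $\Omega_\eta$. Fix a node $w$ of depth $n>m$, and put $j=j(n)$ and $\gamma=\eps\rho_n/2=\eps/(2j)$. If $j\ge j_0$, take the partition of $T$ chosen above. If $j<j_0$, take the partition with one part. Suppose that $x_1,\ldots,x_k$ lie in one part, that $k\le\kappa_j^2$ and that $q(x,x_1)=\max_iq(x,x_i)$. Then $x''=x_1\wedge\cdots\wedge x_k$ satisfies
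\begin{equation}\label{eq:pen}
\psi(q(x,x''))\le\psi(q(x,x_1))+\gamma.
\end{equation}
For $j<j_0$, this follows from \eqref{eq:q}, $k\le b$ and $\gamma_0\le\gamma$. For $j\ge j_0$, it follows from \eqref{eq:q} and $d(x'',x_1)\le1/\beta_j$.

Suppose also that all $x_i$ belong to $C$, and put $y''=\varphi(x'')$. We claim that
\begin{equation}\label{eq:close}
y''\ne\bot,\qquad t_{y''}\le t^\circ+\gamma,\qquad M_\eta(y'')\le M^\circ_\eta+\gamma\quad(\eta\in H(y'')).
\end{equation}
This is clear if $x''\in C$. Otherwise, \eqref{eq:pen} gives
\[
\val(y'')<\psi(q(x,x''))\le\val(\varphi(x_1))+\gamma.
\]
We have $y''\le\varphi(x_1)\ne\bot$ and $\gamma<1$. Hence $y''\ne\bot$ and $H(y'')=H(\varphi(x_1))$. Each summand of $\val(y'')$ is at least the corresponding summand of $\val(\varphi(x_1))$, and so exceeds it by less than $\gamma$. This proves \eqref{eq:close}.

For each $\omega\in N_n(y)$, choose $x_\omega\in C$ with $h_{\varphi(x_\omega)}(\omega)=h^\circ(\omega)$. Fix a part of the partition. Let $N$ be the set of those $\omega\in N_n(y)$ for which $x_\omega$ lies in this part. Take $\omega^1,\ldots,\omega^k\in N$ with $k\le\kappa_j^2$, and let $y''$ be the value of $\varphi$ at the meet of the points $x_{\omega^i}$. If $\omega^i$ has head $\eta$, then \eqref{eq:close} gives
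\begin{align*}
h_{y''}(\omega^i)\ge h^\circ(\omega^i)&>M^\circ_\eta-(1-t^\circ-\eps)\rho_n\\
&\ge M_\eta(y'')-\gamma-(1-t_{y''}+\gamma-\eps)\rho_n\\
&\ge M_\eta(y'')-(1-t_{y''})\rho_n.
\end{align*}
So all $\omega^i$ lie in $N_n(y'')$. By (Y2) for $y''$,
\[
\|\{\omega^1_w,\ldots,\omega^k_w\}\|\le L:=40\kappa_j^{t^\circ+\eps/2}.
\]
Since $L+1\le\kappa_j^2$, \eqref{eq:helly} yields $\|N_w\|\le L$. Summing over at most $\kappa_j^{\eps/2}$ parts gives $\|N_n(y)_w\|\le40K_n^{t^\circ+\eps}$. Thus $y\in Y_S$.

It remains to prove that $(\Delta\varphi)(x)$ is Scott-continuous in $(\varphi,x)$. The set $C(\varphi,x)$ shrinks as $(\varphi,x)$ increases, so the map is monotone. Let $(\varphi_i,x_i)$ be directed with supremum $(\varphi,x)$, and let $u$ be a gauge. Suppose that the maximum of $u\circ\varphi_i$ on $C(\varphi_i,x_i)$ is at least $s$ for every $i$. The nonempty closed sets $\{x'\in C(\varphi_i,x_i):u(\varphi_i(x'))\ge s\}$ form a filtered family, so they have a common point $x'$. Then $u(\varphi(x'))\ge s$. As $x_i\to x$ and $\val$ is a gauge, we also have $x'\in C(\varphi,x)$. Therefore $t^\circ$ and each $h^\circ(\omega)$ take directed suprema to infima, as required.
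\end{proof}

\begin{theorem}\label{thm:FS}
If $T$ is tame on $S$, then $[T\to Y_S]$ is a countably based FS-domain. In particular, so is $Y_S$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:Delta} successively with $\eps=2^{-i}$ and $r=r_i$, where $r_1=1$ and $r_{i+1}=r_i'/2$. We obtain maps $\Delta_i$ and sets $C_i(\varphi,x)$. These sets decrease with $i$ and contain $x$. Hence $\Delta_i\le\Delta_{i+1}\le\id$.

Let $u$ be a gauge, and suppose that $x_i\in C_i(\varphi,x)$ and $u(\varphi(x_i))\ge s$ for all $i$. The points $x\wedge x_i$ converge to $x$ and lie in the closed lower set $\{u\circ\varphi\ge s\}$. So $u(\varphi(x))\ge s$. It follows that $\bigvee_i\Delta_i=\id$, and hence $\bigvee_i\Delta_i^2=\id$.

Fix $i$. Partition $T$ into finitely many sets of diameter at most $r_i'$, and partition $Y_S$ as in Lemma~\ref{lem:dcpo} with $\eps=2^{-i}$. The \emph{pattern} of $\varphi$ is the set of pairs of parts whose product meets the graph of $\varphi$. Let $\varphi$ and $\varphi'$ have the same pattern, and let $x\in T$. There is $x'$ in the part of $x$ such that $\varphi(x')$ is in the part of $\varphi'(x)$. Then $x'\in C_i(\varphi,x)$, so
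\[
(\Delta_i\varphi)(x)\le\delta_\eps(\varphi(x'))\le\varphi'(x).
\]
Thus $\Delta_i\varphi\le\varphi'$ and, by symmetry, $\Delta_i\varphi'\le\varphi$. Hence $\Delta_i^2\varphi\le\Delta_i\varphi'\le\varphi$. Taking one $\varphi'$ for each of the finitely many patterns shows that $\Delta_i^2$ is finitely separated. For the last assertion, let $T$ be a point.
\end{proof}

\section{A function space which is not meet-continuous}

We keep the set $S$ and the notation of Section 4. For a closed $G\subseteq\Omega$, let $H(G)$ be the set of heads of its members. For $\omega\in\Omega_\eta$, put $h_G(\omega)=-\varrho(\omega,G\cap\Omega_\eta)$ if $\eta\in H(G)$, and $h_G(\omega)=-\infty$ otherwise. If $n>m$ and $h_G(\omega)>-\rho_n$, then $\omega$ agrees with some member of $G$ at all depths up to $n$. Hence, for $0\le t<1$,
\begin{equation}\label{eq:cone}
\|G_w\|\le40K_{|w|}^{t}\text{ for all }|w|>m\ \Longrightarrow\ (t,h_G)\in Y_S.
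\end{equation}
Let $\mathcal G$ be the family of nonempty closed $G\subseteq\Omega$ such that $G_w$ is contained in a panel whenever $|w|>m$. By Lemma~\ref{lem:design}, $(0,h_G)\in Y_S$ for $G\in\mathcal G$. Every singleton belongs to $\mathcal G$.

\begin{lemma}\label{lem:rigid}
There is no map $f:\mathcal G\to Y_S$ with finite range such that, for all $G,G'\in\mathcal G$,
\[
t_{f(G)}\le7/8,\qquad H(G)\subseteq H(f(G)),\qquad G\subseteq G'\Rightarrow f(G')\le f(G).
\]
\end{lemma}

\begin{proof}
Suppose that $f$ is such a map. For each $y$ in its range and each $\eta\in H(y)$, fix $\pi(y,\eta)\in\Omega_\eta$ at which $h_y$ equals $M_\eta(y)$. Let $\Pi$ be the finite set of these points. For $\omega\in\Omega$ and a finite set $J$ of nodes of depth at least $m$, put
\[
G(\omega,J)=\{\omega'\in\Omega:\omega'_u\in P_u(\omega)\text{ for }u\in J,\ \omega'_u=\omega_u\text{ for }u\notin J\}.
\]
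This set belongs to $\mathcal G$, contains $\omega$ and increases with $J$. Let $\eta$ be the head of $\omega$ and put
\[
M(\omega,J)=M_\eta\bigl(f(G(\omega,J))\bigr)\in[0,1].
\]
This number is nondecreasing in $J$.

Fix $\omega^\circ\in\Omega$ and $N>m$ with $|\Pi|2^{-5N}<1/2$. We make the following independent random choices.
\begin{itemize}
\item A labelling $\omega$, uniform among those that agree with $\omega^\circ$ at all depths greater than $N$. Its positions at depths up to $N$ are independent and uniform. For $1\le|v|\le N$, given all other labels, $\omega_v$ is uniform on $P_v(\omega)$.
\item For each $m\le n<N$, independent uniform nodes $u_{n,1},\ldots,u_{n,n^3}$ of depth $n$ and a uniform index $l_n\in\{1,\ldots,n^3\}$. Put $J=\{u_{n,l}:m\le n<N,\ l<l_n\}$.
\item A uniform branch $v_0,v_1,\ldots,v_N$ starting at the root.
\end{itemize}
Put $\omega^*=\pi(f(G(\omega,J)),\eta)$, and let $A_n$ be the event $\omega^*_{v_n}=\omega_{v_n}$. Since $\omega^*$ and $\omega$ have the same head, $\Pr(A_m)=1$. We claim that
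\begin{equation}\label{eq:step}
\Pr(A_n\setminus A_{n+1})\le\eps_n\qquad(m\le n<N).
\end{equation}
Fix $n$, write $v=v_n$ and $w=v_{n+1}=vi$, and put
\[
J^+=J\cup\{v\},\qquad y^+=f(G(\omega,J^+)),\qquad B=N_{n+1}(y^+)_w.
\]
We estimate three exceptional events.

The first is $M(\omega,J^+)-M(\omega,J)\ge\rho_{n+1}/8$. The triple $(\omega,J,v)$ has the same distribution as $(\omega,J,u_{n,l_n})$. Adding $u_{n,l_n}$ to $J$ amounts to increasing $l_n$ by one. If all choices except $l_n$ are fixed, the resulting increments of $M$ telescope and have sum at most $1$. So the expected increment is at most $1/n^3$. By Markov's inequality, the first event has probability at most $8(n+1)/n^3$.

The second is that a neighbour of $v$ belongs to $J$. A given node of depth $k$ belongs to $J$ with probability at most $k^3/2^k$. So this event has probability at most $3(n+1)^3/2^n$.

The third is that no neighbour of $v$ belongs to $J$, and $\omega_v\sim_ib$ for some $b\in B\setminus\{\omega_w\}$. Condition on the branch, on a set $J$ containing no neighbour of $v$, and on all labels except $\omega_v$. These data determine the panels $P_u(\omega)$ for all $u\in J^+$. Hence they determine $G(\omega,J^+)$ and $B$, while $\omega_v$ is still uniform on $P_v(\omega)$. By (Y2) and Lemma~\ref{lem:design}, the third event has probability at most
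\[
\|B\|/2^{n+3}\le40K_{n+1}/2^{n+3}\le5(n+1)/2^n.
\]

Suppose that $A_n$ holds and that none of the three events occurs. Since $y^+\le f(G(\omega,J))$ and $t_{y^+}\le7/8$,
\[
h_{y^+}(\omega^*)\ge M(\omega,J)>M_\eta(y^+)-(1-t_{y^+})\rho_{n+1}.
\]
So $\omega^*_w\in B$. As $\omega^*$ is a labelling, $\omega_v=\omega^*_v\sim_i\omega^*_w$. The absence of the second and third events forces $\omega^*_w=\omega_w$, so $A_{n+1}$ holds. This proves \eqref{eq:step}.

By \eqref{eq:m}, $\Pr(A_N)>1/2$. But $\omega^*\in\Pi$, and the position of $\omega_{v_N}$ is uniform on $\mathsf P_N$ and independent of the branch. Hence $\Pr(A_N)\le|\Pi|2^{-5N}<1/2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:bad}
For every infinite $S\subseteq\N_+$, the dcpo $[[X_S\to Y_S]\to Y_S]$ is not meet-continuous.
\end{theorem}

\begin{proof}
Write $X=X_S$ and $Y=Y_S$, and suppose that $[[X\to Y]\to Y]$ is meet-continuous. For each set $H$ of the form $H(G)$ with $G\in\mathcal G$, fix one such $G$ and put $y_H=(1/2,h_G+1/2)\in Y$. Define $\varphi^H\in[X\to Y]$ by $\varphi^H(t,B)=y_H$ for $t<1/2$ and $\varphi^H(t,B)=\bot$ otherwise. There are finitely many $H$, so
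\[
\mathcal W=\{\Lambda\in[[X\to Y]\to Y]:t_{\Lambda(\varphi^H)}<7/8\text{ for all }H\}
\]
is Scott open. It contains the functional $\theta(\varphi)=\delta_{1/4}(\varphi(1))$.

For each head $\eta$, fix $\omega^\eta\in\Omega_\eta$ and put $z_\eta=(0,h_{\{\omega^\eta\}})\in Y$. The set $O_\eta=\{y\ne\bot:\eta\notin H(y)\}$ is Scott open. If $y\notin O_\eta$, then $h_y\ge-1/4$ on $\Omega_\eta$, and so $\delta_{1/4}(y)\le z_\eta$. The compact sets
\[
Q_j=\{(t,B)\in X:t\le1/j,\ B_i=\varnothing\text{ for }i<j\}\qquad(j\in S)
\]
form a decreasing neighbourhood base at $1$. Put
\[
\chi_{\eta,j}(\varphi)=\begin{cases}\top,&\varphi(Q_j)\subseteq O_\eta,\\ z_\eta,&\text{otherwise.}\end{cases}
\]
By compactness of $Q_j$, these functionals are Scott-continuous. They increase with $j$. If $\varphi(1)\in O_\eta$, then $\chi_{\eta,j}(\varphi)=\top$ for large $j$. Otherwise $\theta(\varphi)\le z_\eta$. Thus $\theta\le\bigvee_j\chi_{\eta,j}$ for every $\eta$.

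Apply Lemma~\ref{lem:he} with $r=|\mathsf H|$ to the increasing sequence of tuples $(\chi_{\eta,j})_{\eta\in\mathsf H}$. We obtain $j\in S$, which we may take with $\kappa_j>m$, and
\begin{equation}\label{eq:Lambda}
\Lambda\in\mathcal W\quad\text{with}\quad\Lambda\le\chi_{\eta,j}\text{ for all }\eta\in\mathsf H.
\end{equation}

Say that two labellings \emph{match} if they agree at all depths less than $\kappa_j$. There are at most $2^{13\kappa_j2^{\kappa_j}}\le|I_j|$ classes of matching labellings. Choose labellings $\omega^{(i)}$, $i\in I_j$, that represent every class. For $G\in\mathcal G$ and $B_j\subseteq I_j$, put
\[
G[B_j]=\{\omega^{(i)}:i\in B_j,\ \omega^{(i)}\text{ matches a member of }G\}.
\]
Define $\varphi_G(t,B)=(t,h_{G[B_j]})$ for $t<1$, and $\varphi_G(1,B)=\bot$.

We check \eqref{eq:cone} for $t<1$. If $m<|w|<\kappa_j$, then $G[B_j]_w\subseteq G_w$ lies in one panel. If $|w|\ge\kappa_j$, then $G[B_j]_w$ lies in the union of at most $|B_j|\le\kappa_j^t\le K_{|w|}^t$ panels. So $\varphi_G$ takes values in $Y$. It is monotone, and it preserves directed suprema because $B_j$ is eventually constant along a directed family. Thus $\varphi_G\in[X\to Y]$.

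Put $f(G)=\Lambda(\varphi_G)$. The map $\varphi_G$ depends only on the classes that $G$ meets, so $f$ has finite range. If $G\subseteq G'$, then $\varphi_{G'}\le\varphi_G$ and hence $f(G')\le f(G)$.

The function $h_{y_{H(G)}}$ is nonnegative on $\Omega_\eta$ for $\eta\in H(G)$, while $h_{G[B_j]}\le0$ and $H(G[B_j])\subseteq H(G)$. Hence $\varphi^{H(G)}\le\varphi_G$. Since $\Lambda\in\mathcal W$, we get $t_{f(G)}<7/8$.

Finally, let $\eta\in H(G)$. Choose $i\in I_j$ such that $\omega^{(i)}$ matches a member of $G$ with head $\eta$. Let $x=(0,B)$, where $B_j=\{i\}$ and all other coordinates of $B$ are empty. Then $x\in Q_j$ and $\varphi_G(x)\notin O_\eta$. By \eqref{eq:Lambda}, $f(G)\le z_\eta$, and so $\eta\in H(f(G))$. The map $f$ contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{There are \texorpdfstring{$2^{\cc}$}{2\textasciicircum c} maximal cartesian closed categories}

Let $\mathfrak S$ be a family of infinite subsets of $\N_+$. Let $\mathcal L$ be the class of metric semilattices that are tame on every $S\in\mathfrak S$. Let $\mathcal D$ be the class of countably based FS-domains $D$ such that $[T\to D]$ is a countably based FS-domain for every $T\in\mathcal L$. Define $\mathbf C(\mathfrak S)$ to be the category of retracts of the dcpos $T\times D$ with $T\in\mathcal L$ and $D\in\mathcal D$.

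\begin{proposition}\label{prop:ccc}
The category $\mathbf C(\mathfrak S)$ is cartesian closed, and its objects are pointed, countably based and stably compact. It contains $Y_S$ for every $S\in\mathfrak S$. It contains $X_{S'}$ for every infinite $S'$ that has finite intersection with each member of $\mathfrak S$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:facts} and~\ref{lem:lawson}, each $T\times D$ is pointed, countably based and stably compact. These properties pass to retracts. Both $\mathcal L$ and $\mathcal D$ contain the one-point dcpo and are closed under binary products. Hence the same is true of $\mathbf C(\mathfrak S)$.

A function space between retracts is a retract of the original function space. So it is enough to consider, for $T,T'\in\mathcal L$ and $D,D'\in\mathcal D$,
\[
[T\times D\to T'\times D']\cong[D\to[T\to T']]\times[D\to[T\to D']].
\]
By Lemma~\ref{lem:retract}, the first factor is a retract of $\Sub(\mathcal P(\N_+)\times\Sub(T\times T'))$. This semilattice belongs to $\mathcal L$ by Lemma~\ref{lem:tame}. Call the second factor $D''$. It is a countably based FS-domain by Lemma~\ref{lem:facts}(2). For each $T''\in\mathcal L$, so is
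\[
[T''\to D'']\cong[D\to[T''\times T\to D']].
\]
Thus $D''\in\mathcal D$, and $\mathbf C(\mathfrak S)$ is cartesian closed. The last two assertions follow from Theorem~\ref{thm:FS} and Proposition~\ref{prop:X}.
\end{proof}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There are $2^{\cc}$ cartesian closed categories of pointed countably based stably compact dcpos, no two of which are contained in a common cartesian closed category of core-compact dcpos.
\item The category of pointed countably based stably compact dcpos has exactly $2^{\cc}$ maximal cartesian closed full subcategories. So does the category of pointed countably based locally compact sober dcpos.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose infinite sets $S_\xi\subseteq\N_+$, $\xi<\cc$, with pairwise finite intersections. For $\Xi\subseteq\cc$, put $\mathbf C_\Xi=\mathbf C(\{S_\xi:\xi\notin\Xi\})$. By Proposition~\ref{prop:ccc}, this category contains $X_{S_\xi}$ for $\xi\in\Xi$ and $Y_{S_\xi}$ for $\xi\notin\Xi$.

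Suppose that $\Xi\ne\Xi'$ and that a cartesian closed category $\mathbf C$ of core-compact dcpos contains $\mathbf C_\Xi$ and $\mathbf C_{\Xi'}$. Take $\xi\in\Xi\triangle\Xi'$ and put $S=S_\xi$. Then $\mathbf C$ contains both $X_S$ and $Y_S$. By Lemma~\ref{lem:facts}(1), it contains $P=[[X_S\to Y_S]\to Y_S]$ and $[P\to P]$. By Lemma~\ref{lem:jjl}, $P$ is meet-continuous. This contradicts Theorem~\ref{thm:bad}.

(2) A countably based locally compact sober dcpo is determined up to isomorphism by its lattice of Scott open sets. This is a countably based continuous lattice, so it is determined by the way-below relation on a countable basis. Hence each of the two ambient categories has at most $\cc$ isomorphism types, and at most $2^{\cc}$ full subcategories closed under isomorphism.

By Lemma~\ref{lem:facts}(1), the union of a chain of cartesian closed categories is cartesian closed. Zorn's lemma, applied to sets of isomorphism types, extends each $\mathbf C_\Xi$ to a maximal one in either ambient category. Locally compact spaces are core-compact, so by (1) these $2^{\cc}$ extensions are pairwise distinct.
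\end{proof}

\end{document}
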